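\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\log\log}
\allowdisplaybreaks

\begin{document}
\title[Trimmed sums of products of partial quotients]{Sharp limit theorems for trimmed sums of products of consecutive partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1(x),a_2(x),\ldots$ be the partial quotients of $x\in(0,1)$, and let $S_n^{(r)}$ be the sum $\sum_{i\le n}a_i\cdots a_{i+\ell-1}$ with its $r$ largest terms deleted. For $\ell=2$, Hu, Hussain and Yu proved a weak law for $S_n^{(0)}$ and a strong law for $S_n^{(1)}$. We determine the exact fluctuations for all $\ell\ge2$ and $r\ge0$. With an explicit constant $c$, write
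\[
S_n^{(r)}=\frac{n\log^{\ell-1}n}{(\ell-1)!\log2}\Big(\frac{\log n}{\ell}+(\ell-1)\LL n+c+W_n^{(r)}\Big).
\]
For non-decreasing functions $u>0$ and $g\ge2$ we prove the following.
\begin{itemize}
\item $W_n^{(r)}$ has a limit distribution, which is $1$-stable when $r=0$.
\item $W_n^{(r)}=o(u(n))$ almost everywhere if and only if $\sum n^{-1}u(n)^{-r-1}<\infty$.
\item Almost everywhere $W_n^{(r)}>-\log g(n)$ for all large $n$ if and only if
\[\sum n^{-1}g(n)^{r+1/2}(\log g(n))^{-r}e^{-g(n)}<\infty.\]
\end{itemize}
In particular $S_n^{(1)}/(n\log^\ell n)\to1/(\ell!\log2)$ almost everywhere. This proves, with a corrected constant, a conjecture of Brown-Sarre, Gonz\'alez Robert and Hussain. Weighted products are also treated.
\end{abstract}
\maketitle

\section{Introduction}

The Gauss map $T(x)=1/x-\lfloor1/x\rfloor$ generates the continued fraction expansion
\[x=[a_1(x),a_2(x),\ldots],\qquad a_n(x)=\lfloor1/T^{n-1}(x)\rfloor,\]
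of an irrational $x\in(0,1)$. We write $\lambda$ for Lebesgue measure, to which `almost every' refers.

Khinchin \cite{Kh} showed that $(a_1+\cdots+a_n)/(n\log n)$ tends to $1/\log2$ in measure. Diamond and Vaaler \cite{DV} obtained convergence almost everywhere by deleting the largest term, and Haynes \cite{Hay} gave an error term. See \cite{Hen,Ph,Va} for the stable limit law and other properties of these sums. Trimmed strong laws are also known for independent variables \cite{Mo} and for several classes of mixing processes \cite{AN,AL}.

Products of consecutive partial quotients govern improvements to Dirichlet's theorem, as Kleinbock and Wadleigh \cite{KW} discovered. Fix $\ell\ge2$ and put
\[X_i(x)=a_i(x)a_{i+1}(x)\cdots a_{i+\ell-1}(x).\]
For an integer $r\ge0$, let $S_n^{(r)}$ be the sum $X_1+\cdots+X_n$ with its $r$ largest terms deleted. The starting point of this paper is the following result.

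\begin{thm}[Hu--Hussain--Yu {\cite[Theorems 1.4 and 1.5]{HHY}}]\label{HHY}
Let $\ell=2$. Then $S_n^{(0)}/(n\log^2n)$ converges in measure, and $S_n^{(1)}/(n\log^2n)$ converges almost everywhere, to $1/(2\log2)$.
\end{thm}

Its authors remarked that similar laws should hold for longer products. Zero--one laws for the occurrence of two large products were later found by Tan and Zhou \cite{TZ} for $\ell=2$, and by Brown-Sarre, Gonz\'alez Robert and Hussain \cite{BGH} for all $\ell$. The latter authors showed that $S_n^{(1)}/n$ is almost everywhere unbounded, and conjectured in \cite[Section 1]{BGH} that $S_n^{(1)}/(n\log^\ell n)\to1/(\ell\log2)$. Our first result shows that the limit exists, with $\ell!$ in place of $\ell$, and gives the rate of convergence.

\begin{thm}\label{strong}
Let $r\ge1$ and $\epsilon>0$. For almost every $x$,
\[
\frac{S_n^{(r)}(x)}{n\log^\ell n}=\frac1{\ell!\log2}+O\Big((\log n)^{-\frac r{r+1}}(\LL n)^{\frac1{r+1}+\epsilon}\Big).
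\]
With $\epsilon=0$ the estimate fails for almost every $x$.
\end{thm}

The error can be described much more precisely. Let $\gamma$ be Euler's constant, set
\begin{equation}\label{constants}
\kappa=\frac1{(\ell-1)!\log2},\qquad c=\log\kappa+(\ell-1)\gamma-2,
\end{equation}
and define $W_n^{(r)}$ for $n\ge3$ by
\begin{equation}\label{defW}
S_n^{(r)}=\kappa n\log^{\ell-1}n\,\Big(\frac{\log n}\ell+(\ell-1)\LL n+c+W_n^{(r)}\Big).
\end{equation}
In this notation Theorem \ref{HHY} says, for $\ell=2$, that $W_n^{(0)}=o(\log n)$ in measure and $W_n^{(1)}=o(\log n)$ almost everywhere. The next theorem sharpens the weak law to a limit distribution.

\begin{thm}\label{law}
Let $r\ge0$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$. Under $\lambda$, the variables $W_n^{(r)}$ converge in distribution to
\[Z_r=\gamma+\lim_{m\to\infty}\Big(\sum_{i=r+1}^m\frac1{\Gamma_i}-\log m\Big).\]
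The law of $Z_0$ is the $1$-stable law with $\EE e^{-sZ_0}=e^{s\log s-s}$ for $s>0$.
\end{thm}

Our two main results identify all monotone lower and upper envelopes of $W_n^{(r)}$.

\begin{thm}\label{lower}
Let $r\ge0$ and let $g:\mathbb N\to[2,\infty)$ be non-decreasing. The set
\[\{x:W_n^{(r)}(x)\le-\log g(n)\text{ for infinitely many }n\}\]
has Lebesgue measure zero if the series
\begin{equation}\label{test}
\mathcal I_r(g)=\sum_n\frac1n\,\frac{g(n)^{r+1/2}}{(\log g(n))^r}\,e^{-g(n)}
\end{equation}
converges, and full measure if it diverges.
\end{thm}

\begin{thm}\label{upper}
Let $r\ge0$ and let $u:\mathbb N\to(0,\infty)$ be non-decreasing. If
\[\sum_n\frac1{n\,u(n)^{r+1}}\]
converges, then $W_n^{(r)}/u(n)\to0$ almost everywhere. If it diverges, then almost everywhere $\limsup W_n^{(r)}/u(n)=\infty$.
\end{thm}

\begin{rem}
Write $\log_k$ for the $k$-fold iterated logarithm. Theorem \ref{lower} gives
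\[\liminf_{n\to\infty}\big(W_n^{(r)}+\log_3n\big)=0\quad\text{almost everywhere}\]
for every $r$. The number of deleted terms becomes visible at the next scale. For
\[g(n)=\log_2n+(r+\tfrac32)\log_3n+(1-r+\epsilon)\log_4n,\]
the series \eqref{test} converges exactly when $\epsilon>0$.
\end{rem}

Weighted products and products along arithmetic progressions were studied in \cite{BHKW,HS}. Our method decides which of them satisfy a strong law after finitely many terms are deleted.

\begin{thm}\label{weights}
Let $d\ge1$, $\omega_1,\ldots,\omega_d\ge0$ and $\omega=\max_k\omega_k$. Form $S_n^{(r)}$ from the terms $X_i=a_i^{\omega_1}\cdots a_{i+d-1}^{\omega_d}$.
\begin{enumerate}
\item[(i)] Suppose that $\omega=1$, and let $\ell=\#\{k:\omega_k=1\}$. There are constants $\kappa>0$ and $c$, given by \eqref{kappa} and \eqref{c} below, such that Theorems \ref{law}, \ref{lower} and \ref{upper} hold with the definition \eqref{defW}. Theorem \ref{strong} holds with limit $\kappa/\ell$.
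\item[(ii)] Suppose that $\omega>1$. There is no $r$ and no positive function $\phi$ such that $S_n^{(r)}/\phi(n)\to1$ almost everywhere.
\end{enumerate}
\end{thm}

For $\omega<1$ the terms are integrable and Birkhoff's theorem applies. As an example of (i), the limit for $X_i=a_ia_{i+2}$ is $\pi^2/(12\log2)$. The Hausdorff dimension questions of \cite{HHY} are not considered here.

\begin{rem}
Neighbouring products share digits, so large terms can occur in clusters. We couple the isolated large terms with a Poisson process, using blocks in the manner of Berkes and Philipp \cite{BP}. Our almost sure bound for the clusters is too weak for Theorem \ref{lower}. However, their contribution is non-negative, small in probability and independent of the Poisson process, and this suffices.

For independent summands, limit laws as in Theorem \ref{law} are classical \cite{Hal}, and series as in Theorem \ref{upper} go back to Mori \cite{Mo}. The lower envelope of the untrimmed $1$-stable process is due to Mijnheer \cite{Mi1,Mi2}. We do not know of an earlier version of \eqref{test} with $r\ge1$, even for independent summands.
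\end{rem}

Section \ref{prelim} collects facts about continued fractions and the Poisson process. Section \ref{seclaw} constructs the coupling and proves Theorem \ref{law}. Theorem \ref{lower} is proved in Section \ref{seclower}, and the remaining theorems in Section \ref{secupper}.

\section{Preliminaries}\label{prelim}

We work in the generality of Theorem \ref{weights}(i). Thus $0\le\omega_k\le1$, the set $K=\{k:\omega_k=1\}$ is non-empty, and $\ell=\#K$. The \emph{ordinary case} is $d=\ell\ge2$. Implied constants may depend on the exponents, on $r$ and on the test function. In almost sure statements they may also depend on the sample point.

\subsection{Continued fractions}
The Gauss measure $d\mu=dx/((1+x)\log2)$ is $T$-invariant and equivalent to $\lambda$. The cylinder $I(a_1,\ldots,a_m)$ of order $m$ consists of the numbers whose expansion begins with $a_1,\ldots,a_m$. We use the Kuzmin--L\'evy theorem in the following form; see \cite[Section 1.3]{IK}.

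\begin{lem}\label{mixing}
There is $\rho\in(0,1)$ such that, for $\nu\in\{\lambda,\mu\}$, every cylinder $I$ of order $m$, every Borel set $B$ and every $n\ge0$,
\[\nu(I\cap T^{-m-n}B)=\nu(I)\mu(B)(1+O(\rho^n)).\]
\end{lem}

\begin{lem}\label{cyl}
For each $d\ge1$ there is a smooth positive function $F$ on $[0,1]^d$ with
\[\mu(I(a_1,\ldots,a_d))=\frac{F(1/a_1,\ldots,1/a_d)}{(a_1\cdots a_d)^2}.\]
If $d\ge2$ and $e_k$ is the $k$th coordinate vector, then $F(ye_k)$ equals $1/((1+y)\log2)$ for $k\in\{1,d\}$, and $1/\log2$ for the other $k$.
\end{lem}

\begin{proof}
Let $p_k/q_k$ be the convergents. The substitution $x=(p_d+vp_{d-1})/(q_d+vq_{d-1})$ shows that the measure of the cylinder is
\[\frac1{\log2}\int_0^1\frac{dv}{(q_d+vq_{d-1})(q_d+p_d+v(q_{d-1}+p_{d-1}))}.\]
After division by $a_1\cdots a_d$, the numbers $q_d,q_{d-1},p_d,p_{d-1}$ become polynomials in $y_k=1/a_k$ with non-negative coefficients. By Euler's rule for continuants, these polynomials equal $1,y_d,y_1,0$ respectively, up to monomials containing at least two different variables. Both assertions follow.
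\end{proof}

For $k\ge0$ define the following sums over $k$-tuples of positive integers, an empty product being $1$:
\[H_k(y)=\sum_{a_1\cdots a_k\le y}\frac1{a_1\cdots a_k},\qquad G_k(y)=\sum_{a_1\cdots a_k>y}\frac1{(a_1\cdots a_k)^2}.\]

\begin{lem}\label{sums}
Let $y\ge2$ and $v\ge1$. For $k\ge1$,
\begin{align*}
H_k(y/v)&=\frac{\log^ky}{k!}+(k\gamma-\log v)\frac{\log^{k-1}y}{(k-1)!}+O\big(\log^2(2v)\log^{k-2}y\big),\\
\frac yvG_k(y/v)&=\frac{\log^{k-1}y}{(k-1)!}+O\big(\log^2(2v)\log^{k-2}y\big).
\end{align*}
For $k\ge0$, both $H_k(y/v)-(\log^ky)/k!$ and $(y/v)G_k(y/v)$ are $O(\log^2(2v)\log^{k-1}y)$.
\end{lem}

\begin{proof}
The Dirichlet--Piltz formula \cite[Chapter 12]{Ti} states that the number of $k$-tuples with product at most $y$ is $\operatorname{Res}_{s=1}(\zeta(s)^ky^s/s)+O(y^{1-\eta})$ for some $\eta>0$. Partial summation and $\zeta(1+s)=1/s+\gamma+O(s)$ give the two formulae for $v=1$. (For $H_1$ use the usual estimate of the harmonic sum.)

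For $v\le\sqrt y$, apply this case to $y/v$ and expand the powers of $\log y-\log v$. For $v>\sqrt y$ we have $\log y\ll\log(2v)$, and every term is absorbed by the error. The last assertion follows when $k\ge1$. When $k=0$, both quantities vanish unless $v>y$, and are at most $1$ in modulus.
\end{proof}

\subsection{Trimming and the Poisson process}
For a finite family $\mathcal F$ of non-negative numbers, let $\Sigma_r(\mathcal F)$ be the least sum obtainable by deleting at most $r$ members. It is homogeneous and non-decreasing in each member, and
\begin{equation}\label{trim}
\Sigma_r(\mathcal F)+\Sigma_r(\mathcal F')\le\Sigma_r(\mathcal F\sqcup\mathcal F')\le\Sigma_r(\mathcal F)+\Sigma_0(\mathcal F').
\end{equation}
The two outer expressions differ by at most $r\max\mathcal F'$.

Let $\Pi$ be a Poisson process of points $(t,z)\in(0,\infty)^2$ with intensity $z^{-2}\,dt\,dz$. We call $t$ the time and $z$ the height. For a bounded interval $I$, let $z_1>z_2>\cdots$ be the heights of the points with time in $I$. Put
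\[
\xi_r(I)=\gamma|I|+\lim_{\epsilon\to0}\Big(\sum_{i>r,\ z_i>\epsilon}z_i-|I|\log\frac1\epsilon\Big),\qquad Z_r(I)=\frac{\xi_r(I)}{|I|}-\log|I|.
\]
The limit exists almost surely by martingale convergence. We abbreviate $Z_r((0,n])$ to $Z_r(n)$.

The numbers $\Gamma_i=|I|/z_i$ form a Poisson process of rate one, and $\Gamma_m\sim m$. Hence $Z_r(I)$ has the law of $Z_r$ in Theorem \ref{law}, for every $I$. The exponential formula for Poisson processes and the identity
\[\int_0^\infty(e^{-sz}-1+sz\mathbf 1_{z\le1})\frac{dz}{z^2}=s\log s+(\gamma-1)s\]
give
\begin{equation}\label{laplace}
\EE e^{-sZ_0}=e^{s\log s-s}\qquad(\operatorname{Re}s>0).
\end{equation}
Variables attached to disjoint intervals are independent. For adjacent intervals we have, as in \eqref{trim},
\begin{equation}\label{super}
\xi_r(I)+\xi_r(I')\le\xi_r(I\cup I')\le\xi_r(I)+\xi_0(I').
\end{equation}

\section{Proof of Theorem \ref{law}}\label{seclaw}

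\subsection{One and two large terms}
In the ordinary case the order of magnitude of the tail of $X_1$ is known from \cite{HWX}. We need its constant, and two terms of the truncated mean.

\begin{lem}\label{tail}
There are constants $\kappa>0$ and $c_0$ such that, for $y\ge2$,
\begin{align*}
\mu(X_1>y)&=\frac{\kappa\log^{\ell-1}y}{y}\Big(1+O\Big(\frac1{\log y}\Big)\Big),\\
M(y):=\int_{X_1\le y}X_1\,d\mu&=\kappa\log^{\ell-1}y\,\Big(\frac{\log y}\ell+c_0+O\Big(\frac1{\log y}\Big)\Big).
\end{align*}
In the ordinary case, $\kappa=1/((\ell-1)!\log2)$ and $c_0=\ell\gamma-2$.
\end{lem}

\begin{proof}
For a tuple $b=(a_k)_{k\notin K}$, put $R=\prod_{k\notin K}a_k$ and $w=\prod_{k\notin K}a_k^{\omega_k}$. These exponents are less than $1$, so $\sum_bR^{-2}w\log^2(2w)<\infty$.

Let $F_b$ be the value of $F$ at the point with coordinates $1/a_k$ for $k\notin K$ and $0$ for $k\in K$. For $k\in K$, let $f_{b,k}(a)$ be the change in this value when the $k$th coordinate is moved from $0$ to $1/a$. Since $F$ is smooth, $f_{b,k}(a)\ll1/a$ and
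\[F(1/a_1,\ldots,1/a_d)=F_b+\sum_{k\in K}f_{b,k}(a_k)+O\Big(\sum_{k,k'\in K,\ k<k'}\frac1{a_ka_{k'}}\Big).\]
Summation over cylinders gives
\begin{align*}
\mu(X_1>y)&=\sum_b\frac1{R^2}\Big[F_bG_\ell\Big(\frac yw\Big)+O\Big(\sum_{a\ge1}\frac1{a^3}G_{\ell-1}\Big(\frac y{aw}\Big)\Big)\Big],\\
M(y)&=\sum_b\frac w{R^2}\Big[F_bH_\ell\Big(\frac yw\Big)+\sum_{k\in K}\sum_{a\ge1}\frac{f_{b,k}(a)}aH_{\ell-1}\Big(\frac y{aw}\Big)+O(\log^{\ell-2}y)\Big].
\end{align*}
Lemma \ref{sums} now yields both estimates, with
\begin{equation}\label{kappa}
\begin{split}
\kappa&=\frac1{(\ell-1)!}\sum_b\frac{wF_b}{R^2},\\
c_0&=\frac1{(\ell-1)!\,\kappa}\sum_b\frac w{R^2}\Big[(\ell\gamma-\log w)F_b+\sum_{k\in K}\sum_{a\ge1}\frac{f_{b,k}(a)}a\Big].
\end{split}
\end{equation}
In the ordinary case $b$ is empty and $F_b=1/\log2$. By Lemma \ref{cyl}, $f_{b,k}(a)$ is $-1/((a+1)\log2)$ for $k\in\{1,\ell\}$ and zero otherwise. The stated values follow from $\sum_a1/(a(a+1))=1$.
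\end{proof}

We define
\begin{equation}\label{c}
c=\log\kappa+c_0-\gamma,
\end{equation}
which agrees with \eqref{constants} in the ordinary case. With
\[L(n)=\kappa\log^{\ell-1}n,\qquad A_n=nL(n),\qquad B_n=\frac{\log n}\ell+\log L(n)+c_0-\gamma,\]
equation \eqref{defW} reads $S_n^{(r)}=A_n(B_n+W_n^{(r)})$.

The next lemma is a variant, with weights and unequal thresholds, of the overlap estimates in \cite{HHY,BGH}.

\begin{lem}\label{overlap}
If $y$ is large, $y\le U\le y\log^8y$ and $0<|i-i'|<d$, then
\[\mu(X_i>U,\ X_{i'}>y)\ll\frac{(\LL U)^3\log^{\ell-2}U}U.\]
\end{lem}

\begin{proof}
Renumber the digits so that $X_i=\prod_ka_k^{\omega_k}$ and $X_{i'}=\prod_ka_{k+h}^{\omega_k}$. Let $P=\prod_{k\in K}a_k$, and let $R$ be the product of the other digits in the union of the two windows. By Lemma \ref{cyl}, each choice of all these digits has measure $\ll(PR)^{-2}$. Sums over $R$ below are sums over the corresponding tuples.

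Choose $\theta\in[0,1)$ with $\omega_k\le\theta$ for all $k\notin K$. Let $a=a_{\min K}$ if $h>0$, and $a=a_{\max K}$ if $h<0$. The exponent of this digit in $X_{i'}$ is at most $\theta$. Therefore
\[P\le X_i\le PR^\theta,\qquad X_{i'}\le PRa^{\theta-1}.\]
Put $C=2/(1-\theta)$ and $C'=(C+9)/(1-\theta)$. On the event in question, either $X_i>U\log U$, or $R>\log^CU$, or $a\le\log^{C'}U$.

The first possibility has measure $\ll U^{-1}\log^{\ell-2}U$ by Lemma \ref{tail}. By Lemma \ref{sums}, the second contributes
\[\ll\sum_{R>\log^CU}\frac{G_\ell(U/R^\theta)}{R^2}\ll\frac{\log^{\ell-1}U}U\sum_{R>\log^CU}\frac{\log^2(2R)}{R^{2-\theta}}\ll\frac{\log^{\ell-2}U}U.\]
The third contributes
\[\ll\sum_R\sum_{a\le\log^{C'}U}\frac{G_{\ell-1}(U/(aR^\theta))}{(aR)^2}\ll\frac{\log^{\ell-2}U}U\sum_{a\le\log^{C'}U}\frac{\log^2(2a)}a,\]
and the last sum is $O((\LL U)^3)$.
\end{proof}

\subsection{The coupling}
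Put $\epsilon_n=(\log n)^{-1/2}$, $n^-=\lfloor\sqrt n\rfloor^2$ and $n^+=\lceil\sqrt n\rceil^2$.

\begin{lem}\label{coupling}
There is a probability space carrying a point $x$ with law $\lambda$, the process $\Pi$, and variables $\Delta_n\ge0$ indexed by the large squares, with the following properties.
\begin{enumerate}
\item[(i)] The sequence $(\Delta_n)$ is independent of $\Pi$, and $\Delta_n/\epsilon_n\to0$ in probability. For every $\eta>0$, almost surely $\Delta_n=O(\log^\eta n)$.
\item[(ii)] For every $r\ge0$, almost surely, for all large $n$,
\[Z_r(n^-)-\epsilon_n(1+|Z_r(n^-)|)\le W_n^{(r)}(x)\le Z_r(n^+)+\epsilon_n(1+|Z_r(n^+)|)+2\Delta_{n^+}.\]
\end{enumerate}
\end{lem}

\begin{proof}
The index $j$ runs over the integers $j\ge j_0$, where $j_0$ is a large constant. Let $\mathcal B_j=\{j^2+1,\ldots,(j+1)^2\}$ and
\[m_j=2j+1,\quad L_j=L(j^2),\quad\alpha_j=\frac{j^2}{\log^6j},\quad\beta_j=j^2\log^2j,\quad\delta_j=\frac{(\LL j)^3}{\log j}.\]
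For $i\in\mathcal B_j$, call $X_i$ \emph{large} if $X_i>L_j\alpha_j$, and \emph{small} otherwise. Lemmas \ref{mixing}, \ref{tail} and \ref{overlap} show that, uniformly for $i\in\mathcal B_j$ and $\alpha_j\le z\le\beta_j$,
\begin{gather}
\mu(X_i>L_jz)=\frac{1+O(\delta_j)}z,\label{one}\\
\mu(X_i>L_jz\text{ and another term of }\mathcal B_j\text{ is large})\ll\frac{\delta_j}z+\frac{m_j}{z\alpha_j}\ll\frac{\delta_j}z.\label{two}
\end{gather}
When $n=N^2$, call $j<N$ \emph{early} if $j^2\le n/\log^3n$, and \emph{late} otherwise. For late $j$ we have $L_j=(1+O(\delta_N))L(n)$, $\delta_j\ll\delta_N$ and $\log(n/\alpha_j)\ll\LL n$.

\medskip\noindent\textbf{Step 1: the small terms.}
Let $X_i^*=X_i$ if $X_i$ is small, and $X_i^*=0$ otherwise. By Lemma \ref{tail},
\[\int(X_i^*)^2\,d\mu\ll\frac{nL(n)^2}{\log^6n}\qquad(i\le n).\]
Bound covariances by Cauchy--Schwarz at distances less than $d$, and by Lemma \ref{mixing} at the other distances. This shows that $\sum_{i\le n}X_i^*$ has $\mu$-variance $O(A_n^2/\log^6n)$.

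By Chebyshev's inequality and Borel--Cantelli, the sum is almost surely within $O(A_n/\log n)$ of its mean along $n=\lfloor\exp(k^{1/3})\rfloor$. Between consecutive members of this sequence the mean grows by $O(A_n/\log n)$. By monotonicity the same bound holds for all $n$.

Let $n=N^2$. For late $j$, Lemma \ref{tail} gives
\[M(L_j\alpha_j)=L(n)\big(B_n+\gamma-\log(n/\alpha_j)+O(\delta_N)\big).\]
For early $j$ both sides are $O(L(n)\log n)$, and the early blocks have total length $O(n/\log^3n)$. Hence, almost surely,
\begin{equation}\label{small}
\frac1{A_n}\sum_{i\le n}X_i^*=B_n+\gamma-Q_n+O(\delta_N),\qquad Q_n:=\frac1n\sum_{j<N}m_j\log\frac n{\alpha_j}\ll\LL n.
\end{equation}

\medskip\noindent\textbf{Step 2: the large terms.}
Let $\mathcal C_j$ be $\mathcal B_j$ without its first $\lfloor\sqrt j\rfloor$ elements. The series $\sum\sqrt j/\alpha_j$ and $\sum m_j/\beta_j$ converge. By \eqref{one}, almost surely, for all large $j$, every large term of $\mathcal B_j$ has its index in $\mathcal C_j$ and is at most $L_j\beta_j$.

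If $\mathcal C_j$ has exactly one large term, let $V_j$ be that term; otherwise let $V_j=0$. If $\mathcal C_j$ has at least two large terms, let $D_j$ be the sum of those among them that are at most $L_j\beta_j$; otherwise let $D_j=0$. Summing \eqref{one} and \eqref{two} over $i\in\mathcal C_j$ gives
\begin{equation}\label{V}
\mu(V_j>L_jz)=(1+O(\delta_j))\frac{m_j}z\qquad(\alpha_j\le z\le\beta_j).
\end{equation}
Integrating \eqref{two} gives
\begin{equation}\label{D}
\int D_j\,d\mu\ll m_jL_j\delta_j\Big(1+\log\frac{\beta_j}{\alpha_j}\Big)\ll m_jL_j\delta_j\LL j.
\end{equation}

\medskip\noindent\textbf{Step 3: independence.}
The discrete pair $(V_j,D_j)$ is a function of $T^{j^2+\lfloor\sqrt j\rfloor}x$, whereas the preceding pairs depend only on the first $j^2+d-1$ digits. By Lemma \ref{mixing}, its conditional $\lambda$-law given the preceding pairs is within $O(\rho^{\sqrt j})$ of its $\mu$-law in total variation. Since $V_jD_j=0$, the distance from this $\mu$-law to the product of its marginals is
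\[2\mu(V_j>0)\mu(D_j>0)\ll(m_j/\alpha_j)^2.\]
Both errors are summable. Apply maximal coupling successively to the conditional laws, using independent auxiliary randomness. We obtain mutually independent variables $V_j',D_j'$ $(j\ge j_0)$ with the $\mu$-laws of $V_j,D_j$, such that almost surely $(V_j',D_j')=(V_j,D_j)$ for all large $j$.

Let $\zeta_j$ be the greatest height of $\Pi$ with time in $(j^2,(j+1)^2]$. The variables $U_j=1-e^{-m_j/\zeta_j}$ are independent and uniform on $(0,1)$. Their quantile transforms therefore have the joint law of the $V_j'$. By the transfer theorem \cite[Theorem 6.10]{Ka}, we can realise $\Pi$ on an extension of our space so that it is independent of $(D_j')$ and
\[V_j'=\inf\{y\ge0:\mu(V_j>y)\le U_j\}.\]

For $n=N^2$ put $\Delta_n=A_n^{-1}\sum_{j<N}D_j'$. By \eqref{D}, $\EE\Delta_n\ll(\LL n)^4/\log n$, so $\Delta_n/\epsilon_n\to0$ in probability. Markov's inequality also gives $\sum_k\PP(\Delta_{4^k}>k^\eta)<\infty$. Since $A_n\Delta_n$ is non-decreasing and $A_{4n}\ll A_n$, assertion (i) follows.

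\medskip\noindent\textbf{Step 4: comparison of single terms.}
Define $\sigma_j$ by $1-e^{-m_j/\sigma_j}=\mu(V_j>0)$, and let $\zeta_j^*=\zeta_j\mathbf 1_{\zeta_j>\sigma_j}$. By \eqref{V}, $\sigma_j=(1+O(\delta_j))\alpha_j$. By Borel--Cantelli, almost surely, for all large $j$, we have $\zeta_j\le\beta_j/2$, and at most one point with time in $(j^2,(j+1)^2]$ is higher than $\sigma_j$. For such $j$ we claim that
\begin{equation}\label{quantile}
V_j'=(1+O(\delta_j))L_j\zeta_j^*.
\end{equation}
If $\zeta_j\le\sigma_j$, both sides vanish. Otherwise $U_j=(1+O(\delta_j))m_j/\zeta_j$. Put $z_\pm=(1\pm C\delta_j)\zeta_j$ with a large constant $C$. Then \eqref{V} gives
\[\mu(V_j>L_jz_+)\le U_j<\mu(V_j>L_jz_-).\]
(If $z_-<\alpha_j$, the right side is $\mu(V_j>0)$, which exceeds $U_j$ because $\zeta_j>\sigma_j$.) This proves \eqref{quantile}.

\medskip\noindent\textbf{Step 5: comparison of the sums.}
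We have $\EE[\zeta_j^*;\zeta_j\le\beta_j]\le m_j\log(\beta_j/\sigma_j)\ll j\LL j$. Thus $\sum_j\zeta_j^*/(j\log j)^2$ converges almost surely. It follows that, for $n=N^2$, the sum of $\zeta_j^*$ over early $j$ is $O(n/\log n)$. The corresponding sum of $V_j'$ is $O(A_n/\log n)$.

Put $\Theta_n=n^{-1}\Sigma_r(\zeta_j^*:j<N)$. Apart from finitely many blocks, the large terms are the non-zero $V_j'$ and the summands of the $D_j'$. Each small term is $O(A_n/\log^6n)$. Hence \eqref{trim}, \eqref{small} and \eqref{quantile} give, for some $\vartheta_n\in[0,1]$,
\begin{equation}\label{compare}
W_n^{(r)}=\gamma-Q_n+(1+O(\delta_N))\Theta_n+\vartheta_n\Delta_n+O(\delta_N).
\end{equation}

On the Poisson side, let
\[\chi_j=\lim_{\epsilon\to0}\Big(\sum z-m_j\log\frac{\sigma_j}\epsilon\Big),\]
where the sum is over the points with time in $(j^2,(j+1)^2]$ and height $z\in(\epsilon,\sigma_j]$. The $\chi_j$ are independent, with mean zero and variance $m_j\sigma_j$. Since $\sum m_j\sigma_jj^{-4}\log^2j<\infty$, Kolmogorov's strong law gives $\sum_{j<N}\chi_j=o(n/\log n)$. The $r$ largest heights up to time $n$ and the $r$ largest $\zeta_j^*$ with $j<N$ have the same sum up to $O(\alpha_N)$. Therefore
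\[Z_r(n)=\gamma+\frac1n\sum_{j<N}m_j\log\sigma_j-\log n+\Theta_n+O\Big(\frac1{\log n}\Big)=\gamma-Q_n+\Theta_n+O(\delta_N).\]
Substituting in \eqref{compare}, we obtain for squares $n$
\[W_n^{(r)}=Z_r(n)+\vartheta_n\Delta_n+O\big(\delta_N(|Z_r(n)|+\LL n)\big).\]
The error is $o(\epsilon_n)(1+|Z_r(n)|)$.

For arbitrary $n$ we have $S_{n^-}^{(r)}\le S_n^{(r)}\le S_{n^+}^{(r)}$. Also $A_{n^\pm}/A_n=1+O(n^{-1/2})$, $B_{n^\pm}-B_n=O(n^{-1/2})$ and $B_n=O(\log n)$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Both $Z_r(n^-)$ and $Z_r(n^+)$ have the law of $Z_r$, and $\Delta_{n^+}\to0$ in probability. So the two bounds in Lemma \ref{coupling}(ii) converge in distribution to $Z_r$. They hold with probability tending to one, and hence $W_n^{(r)}$ has the same limit. The Laplace transform of $Z_0$ is \eqref{laplace}.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{seclower}

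\subsection{The left tail}
For $g>0$, put $p_r(g)=\PP(Z_r\le-\log g)$. This function is non-increasing.

\begin{lem}\label{left}
As $g\to\infty$, we have $p_r(g)\asymp g^{r-1/2}(\log g)^{-r}e^{-g}$.
\end{lem}

\begin{proof}
The variable $\Gamma_{r+1}$ has density $v^re^{-v}/r!$, and the later spacings are independent exponential variables. So the law of $(\Gamma_{r+1},\Gamma_{r+2},\ldots)$ has density $\Gamma_1^r/r!$ with respect to the law of $(\Gamma_1,\Gamma_2,\ldots)$. It follows that
\[r!\,p_r(g)=\EE[\Gamma_1^r;\ Z_0\le-\log g].\]
Put $Y=g(Z_0+\log g)$ and $w=g/\Gamma_1$. By \eqref{laplace}, $d\PP_g=e^{g-Y}d\PP$ is a probability measure, and
\begin{equation}\label{tilt}
r!\,p_r(g)=g^re^{-g}\,\EE_g[w^{-r}e^Y;\ Y\le0].
\end{equation}

Again by \eqref{laplace},
\[\EE_ge^{i\theta Y}=\exp\big(g[(1-i\theta)\log(1-i\theta)+i\theta]\big).\]
This has modulus $\exp(-g\int_0^{|\theta|}\arctan v\,dv)$. Thus the characteristic function of $Y/\sqrt g$ tends to $e^{-\theta^2/2}$, and for $g\ge1$ it is dominated by $\exp(-c_1\min(\theta^2,|\theta|))$ with a constant $c_1>0$. By Fourier inversion, the density of $Y/\sqrt g$ converges uniformly to the standard normal density. Consequently
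\begin{equation}\label{llt}
\EE_g[e^Y;\ Y\le0]\sim(2\pi g)^{-1/2}.
\end{equation}

The exponential formula shows that, under $\PP_g$, the points $1/\Gamma_i$ form a Poisson process of intensity $e^{-gz}z^{-2}dz$. Hence
\[\PP_g(w\le v)=\exp\Big(-g\int_v^\infty e^{-s}\frac{ds}{s^2}\Big).\]
For large $g$ this gives
\[\PP_g(w>2\log g)\le g^{-1},\qquad\PP_g(w\le\tfrac12\log g)\le g^{-2},\qquad\EE_gw^{-2r}\ll1.\]
By Cauchy--Schwarz, the event $w\notin[\frac12\log g,2\log g]$ contributes $O(1/g)$ to the expectations in \eqref{tilt} and \eqref{llt}. The expectation in \eqref{tilt} is therefore $\asymp g^{-1/2}(\log g)^{-r}$.
\end{proof}

In particular $p_r$ is everywhere positive. Moreover, for large $g$ and all $v>0$,
\begin{equation}\label{ratios}
\begin{aligned}
p_r(g-1)&\ll p_r(g),&\qquad p_r(3g)&\ll p_r(g)^2,\\
p_r(g+v)&\ll p_r(g)e^{-v/2},& p_r(v)&\ll e^{-v/2}.
\end{aligned}
\end{equation}

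\subsection{The test for the Poisson process}
We discretise time as Erd\H os did in \cite{Er}.

\begin{lem}\label{poisson}
Let $g$ be non-decreasing, with $g(n)\asymp\LL n$ for large $n$. Put
\[\Lambda=\limsup_{n\to\infty,\ n\text{ a square}}\big(e^{-Z_r(n)}-g(n)\big).\]
Almost surely, $\Lambda=-\infty$ if $\mathcal I_r(g)<\infty$, and $\Lambda=+\infty$ otherwise.
\end{lem}

\begin{proof}
For fixed $s$, \eqref{super} gives $\xi_r((0,n])=\xi_r((s,n])+O(1)$. A change of $O(1/n)$ in $Z_r(n)$ does not alter $\Lambda$, since $g(n)/n\to0$. By Kolmogorov's zero--one law, $\Lambda$ is almost surely constant. Adding a constant to $g$ does not affect the convergence of $\mathcal I_r(g)$. It therefore suffices to prove that $\Lambda\le0$ almost surely in the convergent case, and that $\PP(\Lambda\ge0)>0$ in the divergent case.

For large $k$, put $t_k=\lfloor\exp(k/(2\log k))\rfloor^2$ and $g_k=g(t_k)$. Then
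\[\log(t_{k+1}/t_k)\asymp1/\log k,\qquad g_k\asymp\log k.\]
By monotonicity and Lemma \ref{left}, $\mathcal I_r(g)$ converges if and only if $\sum_kp_r(g_k)$ does.

\medskip\noindent\textbf{Case I: convergence.}
Fix $C$ with $t_{k+1}-t_k\le Ct_{k+1}/g_k$ for all large $k$. Let $E_k'$ be the event that $Z_r(s)\le-\log g_k$ for some integer $s\in[t_k,t_{k+1})$. Partition $E_k'$ according to the least such $s$. For this $s$,
\[\xi_r((0,s])\le s\log(t_{k+1}/g_k).\]
Let $I=(s,t_{k+1}]$. Independently of the past, $Z_0(I)\le-\log C$ with probability $p_0(C)>0$. In that case
\[\xi_0(I)\le|I|\log(|I|/C)\le|I|\log(t_{k+1}/g_k),\]
and \eqref{super} gives $Z_r(t_{k+1})\le-\log g_k$. Hence $p_0(C)\PP(E_k')\le p_r(g_k)$. By Borel--Cantelli and the monotonicity of $g$, we have $\Lambda\le0$ almost surely.

\medskip\noindent\textbf{Case II: divergence.}
Let $E_k=\{Z_r(t_k)\le-\log g_k\}$, so that $\sum\PP(E_k)=\infty$. Fix large $i<k$, and write $\theta=t_i/t_k$ and $I=(t_i,t_k]$. Let $a>0$. If $E_k$ occurs and $Z_r(t_i)>-\log((1+a)g_k)$, then \eqref{super} gives
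\[\xi_r(I)\le t_k\log\frac{t_k}{g_k}-t_i\log\frac{t_i}{(1+a)g_k}.\]
Equivalently, $Z_r(I)\le-\log g'$, where
\[g'=g_k(1-\theta)\Big(\frac\theta{1+a}\Big)^{\theta/(1-\theta)}.\]
Since $Z_r(I)$ is independent of $E_i$,
\begin{equation}\label{pair}
\PP(E_i\cap E_k)\le p_r((1+a)g_k)+\PP(E_i)\,p_r(g').
\end{equation}
Note also that $p_r(g_k)\le\PP(E_i)$.

If $\theta\le g_k^{-2}$, take $a=2$. Then $g'=g_k(1-O(\theta\log(1/\theta)))\ge g_k-1$. By \eqref{ratios} and \eqref{pair}, $\PP(E_i\cap E_k)\ll\PP(E_i)\PP(E_k)$.

If $\theta>g_k^{-2}$, take $a=1-\theta$. Both $\theta^{\theta/(1-\theta)}$ and $(1+a)^{-\theta/(1-\theta)}$ are at least $1/e$, so $g'\ge e^{-2}g_k(1-\theta)$. Moreover $\log(1/\theta)\gg(k-i)/\log k$. This implies first that $k-i\ll\log^2k$, and then that
\[g_k(1-\theta)\gg\min(\log k,\,k-i)\gg\sqrt{k-i}.\]
Now \eqref{ratios} and \eqref{pair} give $\PP(E_i\cap E_k)\ll\PP(E_i)e^{-c_2\sqrt{k-i}}$ with a constant $c_2>0$.

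Together these bounds show that
\[\sum_{i,k\le m}\PP(E_i\cap E_k)\ll\Big(\sum_{k\le m}\PP(E_k)\Big)^2\]
for large $m$. By the Kochen--Stone lemma \cite{KS}, this inequality and $\sum\PP(E_k)=\infty$ imply that infinitely many $E_k$ occur with positive probability. Thus $\PP(\Lambda\ge0)>0$.
\end{proof}

\subsection{The test for continued fractions}
\begin{proof}[Proof of Theorem \ref{lower}]
Suppose first that $g(n)\asymp\LL n$, so that $\epsilon_n\log g(n)=o(1/g(n))$. We work on the space of Lemma \ref{coupling}. The maps $z\mapsto z\pm\epsilon_n(1+|z|)$ are increasing.

If $\mathcal I_r(g)<\infty$, Lemma \ref{poisson} gives, almost surely for large $n$,
\[Z_r(n^-)\ge-\log(g(n)-1)\ge-\log g(n)+1/g(n).\]
Lemma \ref{coupling}(ii) then yields $W_n^{(r)}>-\log g(n)$ for large $n$.

If $\mathcal I_r(g)=\infty$, Lemma \ref{poisson} shows that the set $\mathcal N$ of squares with
\[Z_r(n)\le-\log(g(n)+2)\le-\log g(n)-1/g(n)\]
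is almost surely infinite. Condition on $\Pi$. This fixes $\mathcal N$ and does not change the law of $(\Delta_n)$. Since $\PP(\Delta_n\le\epsilon_n)\to1$, Fatou's lemma shows that almost surely $\Delta_n\le\epsilon_n$ for infinitely many $n\in\mathcal N$. For all large such $n$, Lemma \ref{coupling}(ii) yields $W_n^{(r)}<-\log g(n)$.

For general $g$ and large $n$, put
\[\hat g(n)=\min\big(\max(g(n),\tfrac12\LL n),\ 2\LL n\big).\]
If $g(n)<\frac12\LL n$ infinitely often, then $\mathcal I_r(g)$ and $\mathcal I_r(\hat g)$ both diverge, because their partial sums up to such an $n$ are $\gg\sqrt{\log n}$. Otherwise $\hat g(n)=\min(g(n),2\LL n)$ eventually. The two series then converge or diverge together, because the series for $2\LL n$ converges.

In the convergent case $\hat g\le g$ eventually, so the result for $\hat g$ implies that for $g$. In the divergent case, $W_n^{(r)}\le-\log\hat g(n)$ infinitely often. By the result for $2\LL n$, all but finitely many of these $n$ satisfy $\hat g(n)<2\LL n$, and hence $\hat g(n)\ge g(n)$.
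\end{proof}

\section{Proofs of Theorems \ref{upper}, \ref{strong} and \ref{weights}}\label{secupper}

\subsection{Proof of Theorem \ref{upper}}
Suppose that the series converges. Monotonicity gives $u(n)^{r+1}\gg\log n$. For large $k$, put $t=2^k$ and $v=u(t/2)$.

The number of points of $\Pi$ with time at most $2t$ and height above $vt$ is Poisson with mean $2/v$. It exceeds $r$ with probability $O(v^{-r-1})$. Let $\chi(s)$ be the compensated sum, as in Step 5, of the heights at most $vt$ up to time $s$. This is a martingale in $s$. With $\theta=(\log v)/(vt)$,
\[\EE e^{\theta\chi(2t)}=\exp\Big(2t\int_0^{vt}\frac{e^{\theta z}-1-\theta z}{z^2}\,dz\Big)\le e^2,\]
because the integrand is increasing and is at most $v/(vt)^2$ at the right endpoint. By Doob's inequality, outside an event of probability $e^2v^{-r-1}$ we have $\chi(s)\le(r+1)vt$ for all integers $s\le2t$.

These exceptional probabilities are summable in $k$. So almost surely, for large $k$ and all integers $s\in[t,2t]$,
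\[Z_r(s)\le\gamma+\frac{\chi(s)}s+\log\frac{vt}s\le(r+3)v.\]
If $n^+\in[t,2t]$, then $n\ge t/2$. Thus $Z_r(n^+)\le(r+3)u(n)$ for large $n$. By Lemma \ref{coupling}, $\Delta_{n^+}=o(u(n))$ and $\limsup W_n^{(r)}/u(n)\le r+3$. Replacing $u$ by $u/m$ for $m=1,2,\ldots$ shows that the upper limit is at most $0$. Finally, Theorem \ref{lower} gives $W_n^{(r)}>-\log(2\LL n)$ eventually. Hence $W_n^{(r)}/u(n)\to0$.

Suppose now that the series diverges. We may replace $u(n)$ by
\[\max\big(u(n),(\log n)^{1/(2r+2)}\big).\]
Indeed, if this changes infinitely many values, then the partial sums of the new series up to a changed value $n$ are $\gg\sqrt{\log n}$, so the series still diverges.

Fix $C>0$. For $n=4^k$, consider the event that at least $r+1$ points with time in $(n/4,n]$ are higher than $Cnu(n)$. These events are independent and have probabilities $\gg_Cu(4^k)^{-r-1}$, so almost surely infinitely many occur. For large such $n$, Lemma \ref{poisson} gives
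\[Z_r(n)\ge Cu(n)+Z_{r+1}(n)\ge Cu(n)-\log(2\LL n).\]
By Lemma \ref{coupling}(ii), $\limsup W_n^{(r)}/u(n)\ge C$. Since $C$ is arbitrary, the proof is complete.\qed

\subsection{Proof of Theorem \ref{strong}}
By \eqref{defW},
\[\frac{S_n^{(r)}}{n\log^\ell n}=\frac\kappa\ell+\frac{\kappa W_n^{(r)}+O(\LL n)}{\log n}.\]
Apply Theorem \ref{upper} with $u(n)=(\log n)^{1/(r+1)}(\LL n)^{1/(r+1)+\epsilon}$ for large $n$. The series converges for $\epsilon>0$ and diverges for $\epsilon=0$. In the ordinary case $\kappa/\ell=1/(\ell!\log2)$.\qed

\subsection{Proof of Theorem \ref{weights}}
The preceding proofs were given in the setting of (i), so only (ii) remains. Let $X_i$ now have exponents $\omega_k/\omega$, and let $A_n$ and $W_n^{(r)}$ refer to this sequence. The sums in (ii) are $\widetilde S_n^{(r)}=\Sigma_r(X_1^\omega,\ldots,X_n^\omega)$. Suppose that $\widetilde S_n^{(r)}/\phi(n)\to1$ almost everywhere.

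By Lemma \ref{tail}, there is a constant $C$ such that, for large $n$,
\[n\mu(X_1>CA_n)\le\frac14,\qquad n\int_{X_1\le CA_n}X_1^\omega\,d\mu\ll A_n^\omega.\]
Markov's inequality gives a constant $C'$ with $\mu(\widetilde S_n^{(r)}\le C'A_n^\omega)\ge1/2$. Hence $\phi(n)\ll A_n^\omega$.

On the other hand, the $(r+1)$st largest of $X_1,\ldots,X_n$ is $A_n(W_n^{(r)}-W_n^{(r+1)})$. Apply Theorem \ref{upper} to $r$ and to $r+1$, with $u(n)=(\log(n+1))^{1/(r+1)}$. It shows that $W_n^{(r)}-W_n^{(r+1)}$ is almost everywhere unbounded. So $\widetilde S_n^{(r)}/A_n^\omega$ is almost everywhere unbounded, which is a contradiction.\qed

\end{document}
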